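# Drawing the Line: Myopic Experiments Learn Excursion Sets at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much is lost when each experiment is chosen as if it were the last? I study the problem of learning where a Gaussian random field exceeds a threshold. The standard one-step rule, stepwise uncertainty reduction, is known to be consistent. I determine its rate of convergence under Matérn priors, with or without observation noise, and show that no sequential design has a better rate. When experiments are costly, myopic researchers come within a constant factor of the forward-looking optimum. The constant depends neither on the cost nor on the noise level.

## 1 Introduction

In 1951, Danie Krige published a statistical method for valuing the gold mines of the Witwatersrand. The decision behind it was binary. A block of ore is worth mining if its grade exceeds a pay limit, and the grade must be inferred from a few samples nearby. Engineers face the same problem when they ask under which conditions a system fails.

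Where should the next sample be taken? The optimal policy solves an intractable dynamic program. A standard substitute is to pick the experiment that most reduces the expected uncertainty one step ahead. This rule is called *stepwise uncertainty reduction* (SUR). Bect, Bachoc and Ginsbourger (2019) prove that it eventually learns the set. Their theorem gives no rate, and I know of none proved since. Myopia could be expensive, because an experiment that is useless today may make later experiments informative.

In this paper, I determine the rate and show that it is optimal. The argument starts from an idea of Carnehl and Schneider (2025). In their model, known points of a Brownian path cut the line into *areas*, and knowledge is valued area by area. A short area of length $X$ costs society $X^2/(6q)$, where $q$ is a preference parameter. A discovery at its midpoint recovers half of that, whatever is known elsewhere. I read this statement backward: if no single discovery is worth much, then no area can hold much uncertainty.

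My first contribution is to make this idea work without the Markov property. In several dimensions, or for smooth fields, known points do not separate anything. I therefore define areas by the precision of conjectures. Each area splits into a bounded number of groups of almost perfectly correlated questions, and one experiment informs an entire group.

My second contribution is the rate of the myopic rule. Let $d$ be the dimension, $\nu\neq1$ the smoothness of the field, and $\beta=\min\{\nu,1\}<d$. After $n$ experiments, the loss has the following order in probability.

| | Myopic rule | Lower bound for designs fixed in advance |
|---|---|---|
| No noise | $n^{-\nu/(d-\beta)}$ | $n^{-\nu/d}$ |
| Noise | $n^{-\nu/(2\nu+d-\beta)}$ | $n^{-\nu/(2\nu+d)}$ |

For $\nu=1$, replace $n$ by $n/\sqrt{\log n}$ in the first column.

My third contribution is a matching lower bound for all sequential designs and stopping rules. It implies that a long-lived designer improves on myopic researchers by at most a constant factor.

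**Related Literature.** SUR for excursion sets was developed by Vazquez and Bect (2009), Bect et al. (2012) and Chevalier et al. (2014). The closest work is the consistency theorem of Bect, Bachoc and Ginsbourger (2019), from which I take the observation that the loss is a supermartingale. Rates for a one-step rule are known in the different problem of optimizing a fixed function (Bull 2011; Vazquez and Petit 2026).

A second literature builds algorithms for level sets from confidence bands (Gotovos et al. 2013; Bogunovic et al. 2016; Shekhar and Javidi 2019) or from bisection (Bachoc, Cesari and Gerchinovitz 2021). My exponents with noise correspond to the minimax exponents of nonparametric active learning (Castro and Nowak 2008; Minsker 2012; Locatelli, Carpentier and Kpotufe 2017). These results concern purpose-built algorithms. They do not cover the one-step rule, and a worst-case lower bound does not imply one under a Gaussian prior.

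In economics, the Brownian model of search goes back to Callander (2011). Callander and Clark (2017) study a court that learns the sign of a Brownian path. Liang and Mu (2020) show that myopic acquisition of Gaussian signals can end in a learning trap, so a bound on the cost of myopia must use the structure of the prior.

Several tools come from elsewhere. That approximate low rank guarantees a good single observation is familiar from pivoted Cholesky factorization (Chen et al. 2025). Grill, Valko and Munos (2018) count relevant cells in expectation under the prior. The lower bound uses bump functions (see Ritter 2000) and second moments of occupation measures (see Geman and Horowitz 1980).

## 2 A Model of Classification and Research

### 2.1 Truth and Conjectures

**Questions and answers.** The set of questions is $D=[0,1]^d$. Answers are given by a centered stationary Gaussian field $f$ on $\mathbb R^d$ with continuous paths and unit variance. Its spectral density satisfies
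$$S(\xi)\asymp(1+|\xi|)^{-2\nu-d}$$
for some $\nu>0$. This includes all Matérn fields. Set $\beta=\min\{\nu,1\}$ and assume
$$\kappa:=d-\beta>0 .$$
The assumption excludes only the case $d=1$, $\nu\ge1$. Society wants to learn the excursion set $\{x\in D:f(x)>u\}$ for a given threshold $u$.

**Knowledge.** Experiment $n$ reveals $f(x_n)+\sigma\varepsilon_n$. The $\varepsilon_n$ are independent standard normals, independent of $f$, and $\sigma\ge0$ is known. Knowledge $\mathcal F_n$ is generated by the first $n$ experiments and any independent randomization. A *design* chooses $x_{n+1}$ as a measurable function of $\mathcal F_n$. I write $\mathbb E_n$ and $\mathbb P_n$ for conditioning on $\mathcal F_n$.

**Conjectures.** Given $\mathcal F_n$, the field is Gaussian. Its mean and covariance are those obtained by treating the realized $x_1,\dots,x_n$ as fixed (see Bect, Bachoc and Ginsbourger 2019). Let $m_n(x)$ and $s_n(x)$ be the posterior mean and standard deviation. Define
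$$p_n(x)=\mathbb P_n(f(x)>u),\qquad t_n(x)=\frac{m_n(x)-u}{s_n(x)}\quad\text{if }s_n(x)>0 .$$

### 2.2 Actions and Payoffs

**Society.** The loss is the integrated Bernoulli variance
$$H_n=\int_D p_n(x)(1-p_n(x))\,dx .$$
The smallest posterior expected volume of misclassified questions is $\int_D\min\{p_n,1-p_n\}\,dx$, which lies between $H_n$ and $2H_n$.

**Researchers.** The benefit of an experiment at $x$ is the expected fall in the loss. Because $p_n(z)$ is a martingale, it equals
$$V_n(x)=\int_D\operatorname{Var}_n\big(p_{n+1}(z)\big)\,dz,\qquad\text{computed with }x_{n+1}=x .$$
Let $g_n=\sup_xV_n(x)$. The function $V_n$ is continuous where $s_n^2+\sigma^2>0$ and zero elsewhere, so $g_n$ is measurable.

**Definition 1.** A design is *myopic* if $V_n(x_{n+1})\ge g_n/2$ for all $n$. At cost $\eta>0$ per experiment, research stops at $\tau(\eta)=\inf\{n\ge0:g_n\le\eta\}$.

The factor $1/2$ allows for inexact maximization. Exact SUR is a special case.

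**Scales.** For $0<\ell\le1$, the field typically varies over distance $\ell$ by
$$\omega(\ell)=\ell^\beta\ \ (\nu\ne1),\qquad \omega(\ell)=\ell\sqrt{\log(e/\ell)}\ \ (\nu=1).$$
Define
$$N(\ell)=\ell^{-d}\omega(\ell),\qquad T(\ell)=N(\ell)\big(1+\sigma^2\ell^{-2\nu}\big),\qquad\gamma(\ell)=\frac{\ell^\nu}{T(\ell)} .$$
About $N(\ell)$ cubes of side $\ell$ meet the boundary of the excursion set. Learning $f$ to precision $\ell^\nu$ on all of them should take about $T(\ell)$ experiments.

The function $\omega$ is increasing, $\omega(\ell)/\ell^\beta$ is nonincreasing, and $\ell^\nu\le\omega(\ell)\le1$. Hence, for $\lambda\ge1$ with $\lambda\ell\le1$,
$$N(\lambda\ell)\le\lambda^{-\kappa}N(\ell),\qquad \lambda^{\kappa}\le\frac{T(\ell)}{T(\lambda\ell)}\le\lambda^{d+2\nu}.\tag{1}$$

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend on $d,\nu,u$ and $S$, but not on $\sigma,\eta,\ell,n$ or the design. Volume is denoted by $|\cdot|$.

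## 3 What One Experiment Is Worth

Let $h_j=2^{-j}$. An *area* of side $h_j$ is a cube of the partition of $D$ into $2^{jd}$ equal cubes. Given $A\ge1$, sort the questions by the precision of the conjecture and by its distance from the threshold:
$$D_{jk}=\big\{x:\ Ah_j^\nu<s_n(x)\le Ah_{j-1}^\nu,\ \ k-1\le|t_n(x)|<k\big\},\qquad j,k\ge1 .$$
I match the questions in $D_{jk}$ with areas of side $h_j$. For a Brownian path observed without noise, $h_j$ is comparable to the distance from existing knowledge.

**Proposition 1.** *Fix $a>1/2$. There are $A\ge1$ and $C$, depending also on $a$, such that after every history and for every area $Q$ of side $h_j$,*
$$|Q\cap D_{jk}|\le C\,b_{jk}\,g_n,\qquad b_{jk}=\begin{cases}e^{ak^2}&\text{if }h_j^\nu\ge\sigma,\\ \sigma^2h_j^{-2\nu}e^{k^2}&\text{if }h_j^\nu<\sigma.\end{cases}$$

On an area of side $h_j$, the truth is a random polynomial plus an error of size $h_j^\nu$. Conditioning cannot enlarge that error. If a conjecture is much less precise than $h_j^\nu$, its uncertainty must therefore come from a few shared coefficients. Many undecided questions in one area would make some single experiment valuable.

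It matters that $a$ can be close to $1/2$. A question in $D_{jk}$ contributes roughly $e^{-k^2/2}$ to the loss, and without noise a well-placed experiment recovers nearly that order.

**Proposition 2.** *For every $\ell\in(0,1]$ there is a random variable $Z_\ell\ge0$, a function of $f$ alone, with $\mathbb EZ_\ell\le C\ell^\nu$ and the following property. For every design and every $n$, almost surely,*
$$g_n\le\gamma(\ell)\quad\Longrightarrow\quad H_n\le\mathbb E_nZ_\ell .$$

Two forces are at work. A question with a precise conjecture is undecided only if its answer is close to the threshold, and such questions have small volume. Questions with imprecise conjectures belong to large areas. Few large areas come near the threshold, and Proposition 1 limits the loss in each.

## 4 The Myopic Researchers

For $n\ge T(1)$, let $\ell(n)$ solve $T(\ell(n))=n$.

**Proposition 3.** *Every myopic design has the following properties.*

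1. *For $\ell\in(0,1]$ and $\tau=\tau(\gamma(\ell))$,*
$$\mathbb EH_\tau\le C\ell^\nu\qquad\text{and}\qquad\mathbb E\tau\le CT(\ell).$$
2. *For $n\ge T(1)$ and $w\ge1$,*
$$\mathbb P\big(H_n>w\,\ell(n)^\nu\big)\le Cw^{-\kappa/(\kappa+\nu)} .$$

Solving for $\ell(n)^\nu$ gives the first column of the table in the introduction.

The intuition is that the remaining loss is a budget. Once research has stopped at one scale, a loss of order $\ell^\nu$ remains. Each experiment at the next scale removes an amount of order $\gamma(\ell)$ in expectation, so about $T(\ell)$ such experiments are possible. The argument never needs to know where the researchers sample.

## 5 The Designer and the Price of Myopia

Now consider a designer who chooses any design and any stopping time.

**Proposition 4.** *There is $c>0$ such that, for every $\ell\in(0,1]$, every design and every stopping time $\tau$,*
$$\mathbb E\tau\le c\,T(\ell)\quad\Longrightarrow\quad\mathbb P(H_\tau>c\,\ell^\nu)\ge c .$$
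*For $n$ points fixed in advance, the conclusion holds whenever $n\le c\,\ell^{-d}(1+\sigma^2\ell^{-2\nu})$.*

The boundary is spread over about $N(\ell)$ areas. A designer who samples heavily in only a small fraction of that number must leave much of the boundary poorly known.

By (1), $T(c^{1/\kappa}\ell(n))\ge n/c$. Thus, after $n$ experiments, every design has a loss of order at least $\ell(n)^\nu$ with probability bounded away from zero. The rate in Proposition 3 is optimal.

**Proposition 5.** *For every cost $\eta>0$, every noise level $\sigma\ge0$ and every myopic design,*
$$\mathbb E\big[H_{\tau(\eta)}+\eta\,\tau(\eta)\big]\le C\,\inf\,\mathbb E\big[H_\tau+\eta\,\tau\big].$$
*The infimum is over all designs and stopping times.*

The researchers decide myopically both where to experiment and when to stop. Neither decision costs more than a constant factor.

## 6 Final Remarks

### 6.1 Assumptions and Extensions

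**Other weights and smoother priors.** The proofs of Propositions 1–3 are unchanged if volume is replaced by any probability measure on $D$. They also use only the upper bound on $S$. For the squared exponential covariance and $d\ge2$, Proposition 3 therefore holds with every $\nu$.

**Entropy.** The results also hold if $p(1-p)$ is replaced by the binary entropy $\mathrm{Ent}(p)$, both in the loss and in the rule. The function $\mathrm{Ent}(p)-2p(1-p)$ is concave and nonnegative, so benefits and losses are at least twice those above. Moreover, $\mathrm{Ent}(p)\le C_\delta\min\{p,1-p\}^{1-\delta}$ for each $\delta\in(0,1)$. The series in the proof of Proposition 2 still converges if $(1-\delta)/2>\theta$.

**What is not proved.** For a fixed number of experiments, the upper bound holds in probability. The bounds in expectation use the stopping rule. I assume that the prior is correct, and I do not find the best constant in Proposition 5. I do not treat the case $d=1$, $\nu\ge1$, or the SUR rule that targets the variance of the excursion set's volume.

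### 6.2 Implications

Carnehl and Schneider (2025) show that a designer can gain by commissioning a discovery that is not myopically optimal. In the present model, such gains are bounded, even if the designer controls every experiment. Adaptivity changes the exponent of learning, whereas foresight can change only the constant. For practice, Propositions 3 and 5 also justify a simple stopping rule: stop when the best attainable one-step benefit falls below the cost of an experiment.

## A Proofs

I use two classical results.

- **Dudley (1967).** Let $G$ be a centered continuous Gaussian process on a unit cube in $\mathbb R^d$ that vanishes at one point and satisfies $\|G(v)-G(v')\|_{L^2}\le|v-v'|^\alpha$ for some $\alpha>0$. Then $\mathbb E\sup|G|\le C(d,\alpha)$.
- **Plackett (1954).** For standard normals with correlation $w\in(-1,1)$, the $w$-derivative of $\mathbb P(G_1>t,\,G_2>t)$ is $(2\pi)^{-1}(1-w^2)^{-1/2}e^{-t^2/(1+w)}$.

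Let $\mathcal H$ be the Gaussian Hilbert space generated by $f$ and the noise. For a realized design, treated as fixed, let $\Pi$ be the projection onto the orthogonal complement of the observations. The posterior covariance is $\langle\Pi f(x),\Pi f(z)\rangle$.

### A.1 Preliminaries

**Lemma 1.** *Let $\rho(z)=\mathbb E f(0)f(z)$, and let $Q\subset D$ be a cube of side $h$.*

1. *For $0<|z|_\infty\le1$, we have $1-\rho(z)\asymp\omega(|z|_\infty)^2$ and $1+\rho(z)\ge c$.*
2. *There is a subspace $E_Q\subset\mathcal H$ of dimension at most $K=K(d,\nu)$ with $\operatorname{dist}(f(z),E_Q)\le C_1h^\nu$ for all $z\in Q$.*
3. *For every $\epsilon>0$, $\ \mathbb P(\inf_Q|f-u|\le\epsilon)\le C(\epsilon+\omega(h))$.*

*Proof.* (1) We have $1-\rho(z)=\int(1-\cos\xi\cdot z)S(\xi)\,d\xi$. In polar coordinates, this is comparable to
$$\int_0^\infty\min\{1,r^2|z|^2\}(1+r)^{-2\nu-d}r^{d-1}\,dr\asymp\omega(|z|_\infty)^2 .$$
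The function $1+\rho(z)=\int(1+\cos\xi\cdot z)S(\xi)\,d\xi$ is continuous and positive, so it is bounded below on compact sets.

(2) The spectral isometry identifies $f(z)$ with $e^{i\xi\cdot z}\in L^2(S\,d\xi)$. Let $z_0$ be the center of $Q$, and fix an integer $J>\nu$. Approximate $e^{i\xi\cdot z}$ by
$$\mathbf 1_{\{|\xi|\le1/h\}}\,e^{i\xi\cdot z_0}\sum_{m<J}\frac{(i\xi\cdot(z-z_0))^m}{m!}.$$
As $z$ varies, these functions lie in the real span of $\mathbf 1_{\{|\xi|\le1/h\}}e^{i\xi\cdot z_0}(i\xi)^\alpha$, $|\alpha|<J$. The squared error is at most
$$C\int_{|\xi|\le1/h}(h|\xi|)^{2J}S\,d\xi+\int_{|\xi|>1/h}S\,d\xi\le Ch^{2\nu}.$$

(3) Write $f(z)=\rho(z-z_0)f(z_0)+R(z)$. The process $R$ is independent of $f(z_0)$ and vanishes at $z_0$. Its increments have variance at most that of the increments of $f$. Since $\omega(\lambda h)\le C\lambda^{\beta/2}\omega(h)$ for $\lambda\le1$, Dudley's bound, after rescaling $Q$, shows that $\Omega=\sup_Q|R|$ satisfies $\mathbb E\Omega\le C\omega(h)$.

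On the event in question,
$$|f(z_0)-u|\le\epsilon+\Omega+C\omega(h)^2\big(|u|+|f(z_0)-u|\big).$$
If $C\omega(h)^2>1/2$, the claim is trivial. Otherwise $|f(z_0)-u|\le2\epsilon+2\Omega+C\omega(h)^2$. Condition on $\Omega$ and use that $f(z_0)$ has a bounded density. ∎

**Lemma 2.** *Suppose that $s_n(z)>0$ and that the next observation has posterior correlation $r$ with $f(z)$. Then*
$$\operatorname{Var}_n(p_{n+1}(z))\ge\frac1{2\pi}\int_0^{r^2}\exp\Big(-\frac{t_n(z)^2}{1+w}\Big)\,dw .$$

*Proof.* Draw two conditionally independent copies of $f(z)$ given the next observation. Under $\mathbb P_n$ they are jointly normal with correlation $r^2$. The probability that both exceed $u$ is $\mathbb E_n[p_{n+1}(z)^2]$. At correlation zero, that probability would be $p_n(z)^2$. Integrate Plackett's formula from $0$ to $r^2$. ∎

### A.2 Proof of Proposition 1

Choose $w_0\in(0,1)$ with $1/(1+w_0)\le a$, and put $w_1=(1+w_0)/2$.

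*Step 1. Grouping questions.* For $z\in Q\cap D_{jk}$, let $U(z)=\Pi f(z)/s_n(z)$, a unit vector. Let $\bar U(z)$ be its orthogonal projection onto $\Pi E_Q$. Because $\Pi$ is a contraction and $s_n(z)>Ah_j^\nu$, Lemma 1(2) gives
$$\|U(z)-\bar U(z)\|\le C_1/A .$$

Partition the unit ball of $\Pi E_Q$ into at most $K'=K'(K,A)$ Borel sets of diameter at most $1/A$. Group the questions according to the set containing $\bar U(z)$. Two questions $x,z$ in one group satisfy $\|U(x)-U(z)\|\le(2C_1+1)/A$. Their posterior correlation is therefore at least
$$\varrho_A=1-\frac{(2C_1+1)^2}{2A^2}.$$
Fix $A\ge1$ so large that $\varrho_A>0$ and $\varrho_A^2A^2/(A^2+1)\ge w_1$.

*Step 2. Experimenting in a group.* If $Q\cap D_{jk}$ is empty, there is nothing to prove. Otherwise, take a nonempty group $G$ with $|G|\ge|Q\cap D_{jk}|/K'$ and a point $x\in G$. For $z\in G$, the correlation $r$ between $f(z)$ and an observation at $x$ satisfies
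$$r^2\ge\varrho_A^2\,\frac{s_n(x)^2}{s_n(x)^2+\sigma^2}.$$

If $h_j^\nu\ge\sigma$, then $s_n(x)>A\sigma$, so $r^2\ge w_1$. Restricting the integral in Lemma 2 to $[w_0,w_1]$ gives
$$\operatorname{Var}_n(p_{n+1}(z))\ge\frac{w_1-w_0}{2\pi}\,e^{-ak^2}.$$

If $h_j^\nu<\sigma$, then $r^2\ge w_1h_j^{2\nu}/(2\sigma^2)$. Lemma 2 gives
$$\operatorname{Var}_n(p_{n+1}(z))\ge\frac{r^2}{2\pi}\,e^{-k^2}.$$

In both cases, the variance is at least $c/b_{jk}$. Integrating over $z\in G$ yields $g_n\ge V_n(x)\ge c|G|/b_{jk}$. ∎

### A.3 Proof of Proposition 2

Because $\kappa>0$, we can fix $\theta\in[1/3,1/2)$ such that $a:=\theta(1+\kappa/\nu)>1/2$. Take $A$ from Proposition 1.

The sets $D_{jk}$ cover $\{s_n>0\}$ because $s_n\le1\le A$. Questions with $s_n=0$ contribute nothing to the loss. The Gaussian tail bound gives
$$H_n\le\sum_{j,k\ge1}e^{-(k-1)^2/2}\,|D_{jk}|.\tag{2}$$

*Step 1. Two bounds on $|D_{jk}|$.* Put $\epsilon_{jk}=2kAh_{j-1}^\nu$, and define two functions of $f$:
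$$B_{jk}=\big|\{z\in D:|f(z)-u|\le\epsilon_{jk}\}\big|,$$
$$M_{jk}=\#\{\text{areas }Q\text{ of side }h_j:\ \inf\nolimits_Q|f-u|\le\epsilon_{jk}\}.$$
The bounded density of $f(z)$, Lemma 1(3) and $h_j^\nu\le\omega(h_j)$ give
$$\mathbb EB_{jk}\le Ckh_j^\nu,\qquad\mathbb EM_{jk}\le CkN(h_j).\tag{3}$$

Let $z\in D_{jk}$. With posterior probability above $1/2$, we have $|f(z)-m_n(z)|\le s_n(z)$, and then $|f(z)-u|\le(k+1)s_n(z)\le\epsilon_{jk}$. Two conclusions follow. First,
$$|D_{jk}|\le2\,\mathbb E_nB_{jk}.\tag{4}$$
Second, at most $2\,\mathbb E_nM_{jk}$ areas of side $h_j$ meet $D_{jk}$. If $g_n\le\gamma(\ell)$, Proposition 1 then gives
$$|D_{jk}|\le C_2\,\gamma(\ell)\,b_{jk}\,\mathbb E_nM_{jk}.\tag{5}$$

*Step 2. Definition of $Z_\ell$.* Let $\lambda_k=e^{\theta k^2/\nu}$ and
$$Z_\ell=\sum_{k\ge1}e^{-(k-1)^2/2}\Big(2\sum_{j:\,h_j\le\lambda_k\ell}B_{jk}+C_2\,\gamma(\ell)\sum_{j:\,h_j>\lambda_k\ell}b_{jk}M_{jk}\Big).$$
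By (2), (4) and (5), $g_n\le\gamma(\ell)$ implies $H_n\le\mathbb E_nZ_\ell$.

*Step 3. Its expectation.* By (3), the first inner sum has expectation at most
$$Ck(\lambda_k\ell)^\nu=Ck\,\ell^\nu e^{\theta k^2}.$$
In the second inner sum, write $h_j=\lambda\ell$ with $\lambda>\lambda_k\ge1$. By (1),
$$\gamma(\ell)N(h_j)\le\frac{\ell^\nu\lambda^{-\kappa}}{1+\sigma^2\ell^{-2\nu}} .$$
In the two cases that define $b_{jk}$, this bounds $\gamma(\ell)b_{jk}N(h_j)$ by $\ell^\nu\lambda^{-\kappa}e^{ak^2}$ and by $\ell^\nu\lambda^{-2\nu}e^{k^2}$, respectively. The values of $\lambda$ form a geometric sequence, so
$$\gamma(\ell)\sum_{j:\,h_j>\lambda_k\ell}b_{jk}\,\mathbb EM_{jk}\le Ck\,\ell^\nu\big(\lambda_k^{-\kappa}e^{ak^2}+\lambda_k^{-2\nu}e^{k^2}\big)=Ck\,\ell^\nu\big(e^{\theta k^2}+e^{(1-2\theta)k^2}\big).$$
Since $1-2\theta\le\theta<1/2$,
$$\mathbb EZ_\ell\le C\ell^\nu\sum_{k\ge1}k\,e^{\theta k^2-(k-1)^2/2}\le C\ell^\nu.\qquad∎$$

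### A.4 Proof of Proposition 3

*Step 1. The loss as a budget.* We have $\mathbb E_n[H_n-H_{n+1}]=V_n(x_{n+1})\ge0$, and this exceeds $\eta/2$ when $n<\tau(\eta)$. Let $\tau'\le\tau(\eta)$ be an almost surely finite stopping time. The sum of $\mathbf 1_{\{\tau'\le n<\tau(\eta)\}}(H_n-H_{n+1})$ over $n\le m$ telescopes to at most $H_{\tau'}$. Taking expectations and letting $m\to\infty$ gives
$$\frac\eta2\,\mathbb E[\tau(\eta)-\tau']\le\mathbb EH_{\tau'} .\tag{6}$$
With $\tau'=0$ and $H_0\le1/4$, this shows $\mathbb E\tau(\eta)\le1/(2\eta)<\infty$.

*Step 2. Proof of Item 1.* Let $\tau=\tau(\gamma(\ell))$. Proposition 2 applies on each event $\{\tau=n\}\in\mathcal F_n$. Hence
$$\mathbb EH_\tau\le\sum_n\mathbb E[\mathbf 1_{\{\tau=n\}}Z_\ell]=\mathbb EZ_\ell\le C\ell^\nu .$$

Put $\tau_i=\tau(\gamma(h_i))$. These times are nondecreasing in $i$ because $\gamma$ is increasing. By (6),
$$\mathbb E\tau_0\le T(1)/2,\qquad\mathbb E[\tau_{i+1}-\tau_i]\le\frac{Ch_i^\nu}{\gamma(h_{i+1})}\le CT(h_{i+1}).$$
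By (1), $T(h_i)$ grows at least geometrically, so $\mathbb E\tau_i\le CT(h_i)$. If $h_{i+1}<\ell\le h_i$, then $\tau\le\tau_{i+1}$ and $T(h_{i+1})\le CT(\ell)$.

*Step 3. Proof of Item 2.* Put $\lambda=w^{1/(\kappa+\nu)}$ and $\ell=\lambda\ell(n)$. If $\ell>1$, then $w\,\ell(n)^\nu>1$ and the event is empty. Otherwise, let $\tau=\tau(\gamma(\ell))$. Item 1 and (1) give
$$\mathbb P(\tau>n)\le CT(\ell)/n\le C\lambda^{-\kappa}.$$
Because $H$ is a nonnegative supermartingale,
$$\mathbb E[H_n\mathbf 1_{\{\tau\le n\}}]\le\mathbb EH_\tau\le C\lambda^\nu\ell(n)^\nu .$$
Markov's inequality now bounds the probability in Item 2 by $C\lambda^{-\kappa}+C\lambda^\nu/w\le C\lambda^{-\kappa}$. ∎

### A.5 Proof of Proposition 4

Rounding $\ell$ down to a power of two changes only constants, so assume $\ell=h_j$ with $j\ge0$. Suppose $\mathbb E\tau\le\delta\,T(\ell)$, with $\delta$ to be chosen. Put $\epsilon=\ell^\nu$ and
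$$B=\{z\in D:|f(z)-u|\le\epsilon\},\qquad B'=\{z\in D:|f(z)-u|\le3\epsilon\}.$$

Call an area of side $\ell$ *crowded* if it contains more than $\sigma^2\ell^{-2\nu}$ of the points $x_1,\dots,x_\tau$, counted with multiplicity. Let $Q^\circ$ be the cube concentric with $Q$ of half its side. Let $O$ be the union of the $Q^\circ$ over all areas that are not crowded. This set is known at time $\tau$.

*Step 1. Much of $B$ lies in $O$.* We have $\mathbb P(z\in B)\asymp\epsilon$ uniformly in $z$. The expected volume of $B$ within the union of all the $Q^\circ$ is therefore at least $2c_1\epsilon$ for some constant $c_1>0$.

By Lemma 1(1), the joint density of $(f(x),f(z))$ is at most $C/\omega(|x-z|_\infty)$. For $r\le\ell$, we have $\omega(r)\ge\omega(\ell)(r/\ell)^\beta$. Since $\beta<d$, integration gives $\mathbb E|B\cap Q|^2\le C\epsilon^2\ell^{2d}/\omega(\ell)$. The same computation applies to the cube $D$. Hence
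$$\sum_Q\mathbb E|B\cap Q|^2\le\frac{C\epsilon^2}{N(\ell)},\qquad\mathbb E|B|^2\le C\epsilon^2.\tag{7}$$

A crowded area contains at least $(1+\sigma^2\ell^{-2\nu})/2$ points. The number $W$ of crowded areas thus satisfies $\mathbb EW\le2\delta N(\ell)$. By Cauchy–Schwarz and (7),
$$\mathbb E\sum_{Q\text{ crowded}}|B\cap Q|\le(\mathbb EW)^{1/2}\Big(\sum_Q\mathbb E|B\cap Q|^2\Big)^{1/2}\le C\sqrt\delta\,\epsilon .$$
For a small enough constant $\delta$,
$$\mathbb E|B\cap O|\ge c_1\epsilon.\tag{8}$$

If the points are fixed in advance, the crowded areas are deterministic. They then contain an expected volume of $B$ of at most $C\epsilon W\ell^d$. So (8) also holds when $n\le\delta\,\ell^{-d}(1+\sigma^2\ell^{-2\nu})$. The remaining steps cover both cases.

*Step 2. Conjectures on $O$ are imprecise.* Let $Q$ be an area that is not crowded. Rescale a fixed smooth function to obtain $0\le\psi\le1$, supported in the interior of $Q$ and equal to one on $Q^\circ$. The spectral isometry gives a variable $\zeta$ in the closed span of $f$ with $\langle\zeta,f(x)\rangle=\psi(x)$ for all $x$ and
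$$\|\zeta\|^2=C\int\frac{|\hat\psi(\xi)|^2}{S(\xi)}\,d\xi\le C\ell^{-2\nu}.$$

Treat the realized design as fixed. If $\sigma>0$, put
$$\zeta'=\zeta-\sigma^{-1}\sum_{i\le\tau}\psi(x_i)\varepsilon_i .$$
If $\sigma=0$, the area contains no design point, and we put $\zeta'=\zeta$. In both cases, $\zeta'$ is orthogonal to every observation. Because $Q$ is not crowded, $\|\zeta'\|^2\le C\ell^{-2\nu}$. For $z\in Q^\circ$,
$$1=\langle\zeta',\Pi f(z)\rangle\le\|\zeta'\|\,s_\tau(z).$$
Thus $s_\tau\ge c_0\epsilon$ on $O$ for some constant $c_0>0$.

*Step 3. Imprecise conjectures cause a loss.* Let $z\in O$, and let $\pi$ be the posterior density of $f(z)$. As $\pi$ is Gaussian,
$$\pi(v)=e^{2\epsilon^2/s_\tau(z)^2}\sqrt{\pi(v-2\epsilon)\,\pi(v+2\epsilon)} .$$
Integrate over $|v-u|\le\epsilon$ and apply Cauchy–Schwarz. This gives
$$\mathbb P_\tau(z\in B)\le e^{2/c_0^2}\sqrt{P_-P_+},$$
where $P_-$ and $P_+$ are the posterior probabilities of $[u-3\epsilon,u-\epsilon]$ and $[u+\epsilon,u+3\epsilon]$.

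The smaller of $P_-$ and $P_+$ is at most $\min\{p_\tau(z),1-p_\tau(z)\}$. The larger is at most $\mathbb P_\tau(z\in B')$. Integrating over $O$ and applying Cauchy–Schwarz again,
$$\mathbb E_\tau|B\cap O|\le C\big(H_\tau\;\mathbb E_\tau|B'|\big)^{1/2}.\tag{9}$$

*Step 4. Conclusion.* For $\alpha>0$, split the expectation in (8) according to whether $H_\tau\le\alpha\epsilon$. On that event, use (9) and $\mathbb E|B'|\le C\epsilon$. On its complement, use Cauchy–Schwarz and (7). We obtain
$$c_1\epsilon\le C\sqrt\alpha\,\epsilon+C\epsilon\,\mathbb P(H_\tau>\alpha\epsilon)^{1/2}.$$
For a small constant $\alpha$, the probability is bounded below by a positive constant. Take $c$ to be the smallest of that constant, $\alpha$ and $\delta$. ∎

### A.6 Proof of Proposition 5

Suppose first that $\eta\le\gamma(1)$. The function $\gamma$ is continuous and increasing and tends to zero at zero, so $\eta=\gamma(\ell)$ for some $\ell\in(0,1]$. By Proposition 3, the myopic design has expected total loss at most
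$$C\ell^\nu+C\eta T(\ell)\le C\ell^\nu .$$

Take any design and stopping time, and let $c$ be the constant of Proposition 4. If $\mathbb E\tau>cT(\ell)$, then $\eta\,\mathbb E\tau>c\ell^\nu$. Otherwise, $\mathbb EH_\tau\ge c^2\ell^\nu$. The infimum is therefore at least $c^2\ell^\nu$.

Now suppose that $\eta>\gamma(1)$. By (6) and the supermartingale property, the myopic design has expected total loss at most $3H_0\le3/4$. The infimum is nondecreasing in $\eta$, so the case $\ell=1$ shows that it is at least $c^2$. ∎

## References

Bachoc, F., T. Cesari and S. Gerchinovitz (2021). The sample complexity of level set approximation. *AISTATS*.

Bect, J., F. Bachoc and D. Ginsbourger (2019). A supermartingale approach to Gaussian process based sequential design of experiments. *Bernoulli* 25.

Bect, J., D. Ginsbourger, L. Li, V. Picheny and E. Vazquez (2012). Sequential design of computer experiments for the estimation of a probability of failure. *Statistics and Computing* 22.

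Bogunovic, I., J. Scarlett, A. Krause and V. Cevher (2016). Truncated variance reduction: a unified approach to Bayesian optimization and level-set estimation. *NeurIPS*.

Bull, A. D. (2011). Convergence rates of efficient global optimization algorithms. *JMLR* 12.

Callander, S. (2011). Searching and learning by trial and error. *American Economic Review* 101.

Callander, S. and T. S. Clark (2017). Precedent and doctrine in a complicated world. *American Political Science Review* 111.

Carnehl, C. and J. Schneider (2025). A quest for knowledge. *Econometrica* 93. arXiv:2102.13434.

Castro, R. and R. Nowak (2008). Minimax bounds for active learning. *IEEE Transactions on Information Theory* 54.

Chen, Y., E. Epperly, J. Tropp and R. Webber (2025). Randomly pivoted Cholesky: practical approximation of a kernel matrix with few entry evaluations. *Communications on Pure and Applied Mathematics* 78.

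Chevalier, C., J. Bect, D. Ginsbourger, E. Vazquez, V. Picheny and Y. Richet (2014). Fast parallel kriging-based stepwise uncertainty reduction with application to the identification of an excursion set. *Technometrics* 56.

Dudley, R. M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. *Journal of Functional Analysis* 1.

Geman, D. and J. Horowitz (1980). Occupation densities. *Annals of Probability* 8.

Gotovos, A., N. Casati, G. Hitz and A. Krause (2013). Active learning for level set estimation. *IJCAI*.

Grill, J.-B., M. Valko and R. Munos (2018). Optimistic optimization of a Brownian. *NeurIPS*.

Krige, D. G. (1951). A statistical approach to some basic mine valuation problems on the Witwatersrand. *Journal of the Chemical, Metallurgical and Mining Society of South Africa* 52.

Liang, A. and X. Mu (2020). Complementary information and learning traps. *Quarterly Journal of Economics* 135.

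Locatelli, A., A. Carpentier and S. Kpotufe (2017). Adaptivity to noise parameters in nonparametric active learning. *COLT*.

Minsker, S. (2012). Plug-in approach to active learning. *JMLR* 13.

Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. *Biometrika* 41.

Ritter, K. (2000). *Average-Case Analysis of Numerical Problems*. Springer.

Shekhar, S. and T. Javidi (2019). Multiscale Gaussian process level set estimation. *AISTATS*.

Vazquez, E. and J. Bect (2009). A sequential Bayesian algorithm to estimate a probability of failure. *IFAC Symposium on System Identification*.

Vazquez, E. and S. Petit (2026). Simple-regret rates and minimax optimality of fixed-prior expected improvement in Matérn and squared-exponential RKHSs. Preprint.
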